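# Which Steps Help? Ranking All Stake Paths in Weakest-Link Coordination

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ye, Zheng, Nikolov and Asher (2020) rank three stake paths in a repeated stag hunt with myopic, risk-neutral learners: Gradualism outperforms Semi-Gradualism, which outperforms Big-Bang. We extend the comparison to all nondecreasing paths and to forward-looking players, with conditions that are necessary and sufficient. For myopic players, path A outperforms path B exactly when A uses every stake that B uses. For forward-looking, possibly risk-averse players who are not told the path, A may add stakes only inside the last step of B. The original ranking therefore holds without myopia or risk neutrality. When the path is announced and failure is final, an explicit recursion decides the comparison at every discount factor and horizon, and the original ranking can fail. We also determine the exact worst-case number of periods needed to reach the high stake.

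# 1. Introduction

A team that must eventually coordinate on a large project is often given smaller ones first. Ye, Zheng, Nikolov and Asher (2020), henceforth YZNA, show that this works in the laboratory and explain it by belief-based learning. Their main theoretical result (their Proposition 4) compares three paths. Whatever the group size, the return and the initial beliefs, equal small increases succeed whenever a single jump from the low stake does. The single jump, in turn, succeeds whenever starting at the high stake does. We call this the *YZNA ranking*.

The result leaves two questions open. First, a manager has many more than three paths to choose from. Second, the players are myopic, although a contribution buys information that is useful later. YZNA explicitly leave a more general dynamic model aside.

We address both questions. Say that A outperforms B if A produces high-stake coordination in every group in which B does. The answer depends on what players know about the future.

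| Players | A outperforms B if and only if |
|---|---|
| Myopic | A uses every stake of B (Proposition 1) |
| Any patience and risk aversion, path unannounced | the stakes of B below the top are the lowest stakes of A (Proposition 2) |
| Given patience, path announced | an explicit recursive test holds (Proposition 3) |
| Any patience, path announced | A is B preceded by a sufficiently steep run of lower stakes (Proposition 4) |

The second row contains the YZNA ranking as a special case and removes its assumptions of myopia and risk neutrality. The third row marks the limit of that ranking. Suppose that the path is announced, the horizon is indefinite and the discount factor $\delta$ is positive. Then Gradualism outperforms Semi-Gradualism exactly when its first two stakes satisfy $\delta S_2\ge\alpha S_1$, where $\alpha$ is the gross return on a successful project.

# 2. Relation with the Literature on Rising Stakes

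The closest work is YZNA, from which we take the stage game, the threshold beliefs and the performance criterion. The sufficiency half of Proposition 1 extends their observation that smaller increases are easier to sustain. Weber (2006) studies gradual growth in group size, and Kamijo, Ozono and Shimizu (2016) study gradual mechanisms that respond to past outcomes. Gill, Prowse and Reddinger (2026) let players raise the return to a stag hunt by investing.

Forward-looking models of starting small include Watson (1999, 2002), Rauch and Watson (2003), Andreoni and Samuelson (2006), and Hua and Watson (2022). The idea that a small project is a cheap test of one's partners comes from this literature. Kartal, Müller and Tremewan (2021) show that gradualism can lower joint payoffs in a trust game. These papers study behavior under a given distribution of types, whereas we ask when one path is better than another under all distributions.

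We use several standard tools. Proposition 3 is a linear programming duality argument in which the dual can be solved in one pass. The behavioral types in Proposition 6 follow Kreps, Milgrom, Roberts and Wilson (1982). The summation by parts in Proposition 8 is familiar from the comparative statics of stopping (Quah & Strulovici, 2013).

# 3. Model Settings

**Setup**

There are $I\ge2$ players. In period $t$ each has endowment $E$ and either contributes the stake $S_t<E$ or abstains. If all contribute, each gains $(\alpha-1)S_t$, where $\alpha>1$. Otherwise the contributors lose $S_t$. Players observe only whether the project succeeded. As in YZNA, an indifferent player contributes.

**Beliefs**

Following Assumption 1 of YZNA, each player believes that every partner has a threshold and contributes exactly when the stake does not exceed it. Let $Y$ be the lowest threshold among her partners, and let $G(x)=\Pr(Y\ge x)$ be her prior. Priors may differ across players, and we omit the player index where possible.

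Updating is Bayesian. A success at stake $x$ reveals $Y\ge x$. Losing the stake $x$ convinces her that $Y<x$, so she never again contributes $x$ or more. Abstaining reveals nothing.

**Mechanisms**

Fix a high stake $\bar S<E$. A *mechanism* is a nondecreasing sequence $S=(S_1,S_2,\dots)$ in $(0,\bar S]$ that reaches $\bar S$ in finite time. We set $S_0=0$ and write $L(S)=\{S_1,S_2,\dots\}$ for its set of *levels*. The horizon $N$ is infinite unless stated otherwise.

For $\underline S<\bar S$ and $N_1\ge2$, the three mechanisms of YZNA use $\bar S$ from period $N_1+1$ on. In periods $t\le N_1$:

- **Big-Bang** uses $\bar S$.
- **Semi-Gradualism** uses $\underline S$.
- **Gradualism** uses $\underline S+(t-1)d$, where $d=(\bar S-\underline S)/N_1$.

A mechanism *succeeds* if everyone contributes in every period with stake $\bar S$. In each setting below, a group coordinates in all such periods or in none. Mechanism A *outperforms* B if A succeeds in every admissible group in which B succeeds. All results hold for each fixed $I$ and $\alpha$.

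**Foresight**

We consider three classes of groups.

*Myopic players* are risk neutral and maximize their current expected payoff. They contribute if and only if the probability of success is at least $1/\alpha$. This is the YZNA model.

With an *unannounced path*, each player maximizes expected discounted utility. She has her own discount factor $\delta\in[0,1)$ and her own strictly increasing, concave period utility $u$. She knows that stakes never fall and never exceed $\bar S$. She forecasts them by an arbitrary time-homogeneous Markov chain with these properties, independent of $Y$ and of play. Forecasts may be wrong and may differ across players. Myopic players are the case of $\delta=0$ and linear $u$, in which forecasts and the horizon are irrelevant.

With an *announced path*, players are risk neutral, know the mechanism, and discount by $\delta\in[0,1)$. The first failure ends the interaction. Myopic groups never recover from a failure anyway, so $\delta=0$ again gives the YZNA model. Section 5.2 considers what happens when players can return after a failure.

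# 4. Theoretical Predictions

**Intuition**

An extra level splits one risky step into two safer ones, and a myopic player sees only this effect. A forward-looking player also treats a contribution as a test of her partners, paid for by the projects that follow. An extra level can change the reward that follows a test, or introduce risk into periods that were safe. The results below identify when these effects matter. All proofs are in the Supplementary Material.

## 4.1 Myopic Players and Unannounced Paths

**Proposition 1 (Myopic Players).** For myopic players, A outperforms B if and only if $L(B)\subseteq L(A)$. This remains true if the stakes of B before it reaches $\bar S$ are arranged in an arbitrary order.

In particular, nothing is gained by letting stakes fall. Also, a ramp of $n'$ equal steps outperforms a ramp of $n$ equal steps with the same endpoints only if $n$ divides $n'$.

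For a forward-looking player, define the gain and the loss at stake $x$ by
$$\gamma(x)=u(E+(\alpha-1)x)-u(E),\qquad \ell(x)=u(E)-u(E-x).$$
Define $\theta\in(0,1)$ by $\theta\gamma(\bar S)=(1-\theta)(1-\delta)\ell(\bar S)$. Under risk neutrality, $\theta=(1-\delta)/(\alpha-\delta)$.

**Lemma 1 (Safe Contribution).** Suppose that a player currently assigns probability $p$ to $Y\ge\bar S$. If $p\ge\theta$, she contributes at any current stake and under any forecast of nondecreasing stakes bounded by $\bar S$, Markov or not. At stake $\bar S$ she contributes only if $p\ge\theta$.

So a player who would accept a jump to the top also accepts every slower route there. This leads to our main generalization.

**Proposition 2 (Unannounced Path).** Let B have levels $b_1<\dots<b_k=\bar S$. With an unannounced path, A outperforms B if and only if $b_1,\dots,b_{k-1}$ are the $k-1$ lowest levels of A.

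Every mechanism therefore outperforms Big-Bang, and every mechanism starting at $\underline S$ outperforms Semi-Gradualism. The YZNA ranking thus holds for all discount factors, concave utilities and forecasts in this class. By contrast, halving every step of Gradualism harms some forward-looking groups.

## 4.2 Announced Paths

In Lemma 2 and Proposition 3 the horizon may be finite, in which case sums stop at $N$. We use the convention $0^0=1$. Define
$$f_t(y)=\sum_{s\ge t}\delta^{s-t}S_s\big(\alpha\mathbf 1\{y\ge S_s\}-\mathbf 1\{y\ge S_{s-1}\}\big),$$
$$W_t(S)=\mathbb E f_t(Y)=\sum_{s\ge t}\delta^{s-t}S_s\big(\alpha G(S_s)-G(S_{s-1})\big).$$
After $t-1$ successes, contributing until the first failure is worth $W_t/G(S_{t-1})$.

**Lemma 2 (Success).** An announced mechanism succeeds if and only if $W_t\ge0$ for every period and every player.

We now eliminate the beliefs from the comparison. Let B hold level $b_j$ for $n_j$ periods, $j=1,\dots,k$, and put $b_0=0$. Define
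$$D_j=\sum_{0\le m<n_j}\delta^m,\qquad \rho_j=\delta^{n_j}\frac{b_{j+1}}{b_j}\quad(1\le j<k),\qquad\rho_0=\rho_k=0.$$
For a period $t$ of A, compute $f_t$ from A, and let $c_j$ be the minimum of this step function on $[b_{j-1},b_j)$. Starting from $z_0=P_0=0$, set
$$z_j=\max\{\rho_{j-1}z_{j-1},\;P_{j-1}-c_j\},\qquad P_j=P_{j-1}+(\alpha-1)D_jz_j. \tag{1}$$

**Proposition 3 (Announced Path, Given Patience).** Fix a common discount factor $\delta\in[0,1)$ and a horizon $N\le\infty$. Then A outperforms B if and only if $P_k\le f_t(\bar S)$ for every $t$ up to and including the first period in which A uses $\bar S$.

The recursion rescales the payoffs of B by a factor that rises over time, which preserves a player's willingness to continue. The test asks whether the remainder of A pays at least as much as this rescaled copy for every value of $Y$. Since Lemma 2 applies player by player, unequal discount factors are handled by running the test at each of them.

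If the manager knows nothing about patience, the order has a simple form. Define the *leverage* of period $t$ as the present value of the remaining stakes per unit currently at risk:
$$M_t(S)=\frac1{S_t}\sum_{s\ge t}\delta^{s-t}S_s .$$

**Proposition 4 (Announced Path, Any Patience).** A outperforms B at every $\delta\in[0,1)$ if and only if there is an integer $m\ge0$ such that

(a) $A_m<B_1$ and $A_{m+t}=B_t$ for all $t\ge1$; and

(b) $M_t(A)\ge M_1(B)$ for all $1\le t\le m$ and all $\delta\in[0,1)$.

Condition (b) is automatic if B is Big-Bang. It is also automatic if A is *log-concave*, meaning that $A_{t+1}/A_t$ is nonincreasing, because leverage is then nonincreasing in $t$.

Propositions 2 and 4 point in opposite directions. An unannounced path can safely be given new levels only at its end, and an announced path only at its beginning.

# 5. Results: Impact of Announcement on Gradualism

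## 5.1 The Three Mechanisms

Let A be Gradualism. Put $e_s=\delta A_{s+1}-\alpha A_s$ and $e_s^+=\max\{e_s,0\}$. Let
$$\eta=\frac{(1-\delta)\delta^{N-N_1}}{1-\delta^{N-N_1}},$$
with $\eta=0$ when $N=\infty$.

**Proposition 5 (Performance Comparison).** Let the path be announced, with $N_1<N\le\infty$.

(a) Gradualism outperforms Semi-Gradualism if and only if
$$\sum_{s=2}^{N_1}\delta^{s-1}\big[e_1-e_s^++\eta(s-1)d\big]\ge0. \tag{2}$$
For $N=\infty$, this holds if and only if $\delta=0$ or $\delta(\underline S+d)\ge\alpha\underline S$.

(b) Semi-Gradualism outperforms Big-Bang if and only if $\delta=0$ or $N=\infty$.

The YZNA experiment has $\alpha=2$, $\underline S=d=2$ and $N_1=6$. With these stakes announced and $N=\infty$, condition (2) fails for every $\delta\in(0,1)$.

For example, let $\delta=1/2$, and let $Y$ equal $0$, $2$ and $14$ with probabilities $0.65$, $0.23$ and $0.12$. Semi-Gradualism succeeds, because the five safe periods at the low stake pay for the first test. Under Gradualism $W_1=-0.3475$, and the group fails. This does not conflict with the experimental findings, since YZNA did not announce future stakes.

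## 5.2 Equilibrium Beliefs and Re-entry

The announced-path results do not depend on players holding mistaken beliefs. Suppose that each player $j$ is, independently, strategic with probability $\pi_j>0$, and otherwise has a random threshold. These distributions are common knowledge. Let $H_j(x)$ be the probability that $j$ is strategic or has a threshold of at least $x$. Put $G^i=\prod_{j\ne i}H_j$.

**Proposition 6 (Equilibrium).** There is a perfect Bayesian equilibrium in which a group of strategic players coordinates at $\bar S$ with positive probability if and only if $W_t\ge0$ for every $t$ and every $G^i$. In that case there is one in which such a group does so surely. Propositions 3–5 remain true when success means that such an equilibrium exists.

Next suppose that failure does not end the game, and that players expect their partners to follow their thresholds regardless of past outcomes. A player may then plan to sit out and re-enter.

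**Proposition 7 (Re-entry).** With an announced path, re-entry and $N=\infty$:

(a) Lemma 2 holds for log-concave mechanisms. Hence Propositions 3 and 4 hold for pairs of such mechanisms.

(b) Semi-Gradualism outperforms Big-Bang at every $\delta$. Gradualism outperforms Semi-Gradualism if and only if $\delta=0$.

## 5.3 The Number of Steps

YZNA also report conditions on beliefs under which some rising path succeeds (their footnote 10). The next result gives the exact worst-case length of such a path. It covers their model when every $\delta_i=0$.

**Proposition 8 (Number of Steps).** Let the path be announced and failure be final. Fix $\delta_i\in[0,1)$ and $p_i\in(0,1]$ for each player $i$. Let $\nu_i$ be the least integer $\nu\ge0$ with
$$\alpha^\nu p_i\ge\theta_i=\frac{1-\delta_i}{\alpha-\delta_i}.$$
For all continuous beliefs with $G^i(\bar S)=p_i$, some successful mechanism spends at most $\sum_i\nu_i$ periods below $\bar S$. For some such beliefs, every successful mechanism needs that many.

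# 6. Discussion and Concluding Remarks

The YZNA ranking needs neither myopia nor risk neutrality. Each of its two comparisons adds levels only inside the last step of a path, and this is the only way of adding levels that is safe for all forward-looking groups when the path is unannounced. Once the path is announced, periods at a constant low stake become a reward for early risk, and replacing them with small increases can destroy coordination.

Three limits should be noted. Proposition 2 assumes that players know the ceiling on stakes and use stationary forecasts. Proposition 6 concerns the existence of a successful equilibrium, and not its selection. With an announced path and re-entry, we have settled the YZNA comparisons and all log-concave pairs, but not arbitrary pairs.

# Supplementary Material

All values are measured relative to never contributing.

## S1. Main Results and Proofs

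**Proof of Proposition 1.** Suppose that $L(B)\subseteq L(A)$ and that B succeeds. A player who loses a stake never contributes $\bar S$, so under B the players act unanimously in every period. Let $0=r_0<r_1<\dots<r_m=\bar S$ be the successive record stakes at which they succeed. Then $G(r_j)\ge G(r_{j-1})/\alpha$ for every player.

Each interval $[A_{t-1},A_t]$ lies in some $[r_{j-1},r_j]$. Hence
$$G(A_t)\ge G(r_j)\ge G(r_{j-1})/\alpha\ge G(A_{t-1})/\alpha .$$
By induction, everyone contributes in every period of A.

Conversely, let $b\in L(B)\setminus L(A)$. Let $y$ be the largest element of $\{0\}\cup L(A)\cup L(B)$ below $b$. Give every player the prior with $G=1$ on $[0,y]$, $G=1/\alpha$ on $(y,b]$, and $G=1/\alpha^2$ on $(b,\bar S]$. Until $b$ is offered, all players accept the stakes below $b$, reject those above it, and learn nothing. When $b$ is offered they accept it, and afterwards they accept every stake. So B succeeds and A does not. ∎

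**Proof of Lemma 1.** Number the current period $0$. We compare the policy of contributing until the first loss with an arbitrary rival policy. We may assume that the rival also stops after a loss. Condition on the future stakes and on any randomization, which are independent of $Y$. The rival is then described by the set $K$ of periods in which it abstains if no loss has yet occurred.

If $Y\ge\bar S$, the first policy earns $\sum_{r\in K}\delta^r\gamma(S_r)$ more than the rival.

If $Y<\bar S$, the first policy collects every gain that the rival collects. It suffers a loss only if there is a first period $\tau$ with $S_\tau>Y$. The rival then loses in the first period $\tau'\ge\tau$ outside $K$. We allow $\tau'=\infty$, with zero loss. Since $\ell(S_r)$ is nondecreasing in $r$, the difference in discounted losses is at most
$$(\delta^\tau-\delta^{\tau'})\ell(S_\tau)\le(1-\delta)\sum_{\tau\le r<\tau'}\delta^r\ell(S_r)\le(1-\delta)\sum_{r\in K}\delta^r\ell(S_r).$$

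The expected advantage of the first policy is therefore at least
$$\sum_{r\in K}\delta^r\big[p\gamma(S_r)-(1-p)(1-\delta)\ell(S_r)\big].$$
By concavity, $\gamma(x)/x$ is nonincreasing and $\ell(x)/x$ is nondecreasing. So every bracket is nonnegative when $p\ge\theta$, and the player contributes.

At stake $\bar S$, any policy that contributes now is worth at most $p\gamma(\bar S)/(1-\delta)-(1-p)\ell(\bar S)$. This is negative when $p<\theta$. ∎

**Proof of Proposition 2.** *Sufficiency.* Suppose that B succeeds, so that play under B is unanimous in every period. A player's action depends only on the current stake and her current belief.

Consider a run of periods at one level. If all abstain in its first period, beliefs do not change and all abstain throughout. If all contribute in its first period, each further contribution at that level brings a sure gain and no information, so all contribute throughout. In both cases, beliefs at the end of the run do not depend on its length.

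By induction, beliefs after the levels $b_1,\dots,b_{k-1}$ are the same under A and B. Under B everyone then contributes $\bar S$, so each player has $p\ge\theta$ by Lemma 1. Successes cannot lower $p$. By Lemma 1 again, everyone contributes in all remaining periods of A.

*Necessity.* Proposition 1 gives $L(B)\subseteq L(A)$. Suppose that some $c\in L(A)\setminus L(B)$ lies below $b_{k-1}$. Let $b<\bar S$ be the lowest level of B above $c$. Let $y$ be the largest element of $\{0\}\cup L(A)$ below $c$.

Take risk-neutral players with any common $\delta\in(0,1)$. They forecast that $b$ is followed by $\bar S$ and that every other stake persists. They believe that $Y\in\{y,\bar S\}$. Players $2,\dots,I$ assign probability $\theta$ to $\bar S$, so they contribute until they suffer a loss. Player 1 assigns it a probability $p<\theta$ such that
$$p(\alpha-1)\Big(b+\frac{\delta\bar S}{1-\delta}\Big)>(1-p)b .$$
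Such a $p$ exists because this strict inequality holds at $p=\theta$.

Under B, the stakes before $b$ are at most $y$, so player 1 contributes and learns nothing. At $b$, contributing has positive value by the displayed inequality. Abstaining has value zero by Lemma 1. She therefore contributes, all doubt is removed, and B succeeds.

Under A, contributing at $c$ is worth $c[p(\alpha-1)/(1-\delta)-(1-p)]<0$ to player 1. She abstains, the others lose their stakes, and A fails. ∎

**Proof of Lemma 2.** Suppose that all $W_t\ge0$. Then $G(S_t)>0$ for every $t$, since at the first zero we would have $W_t=-S_tG(S_{t-1})<0$. After $t-1$ successes, contributing is worth at least $W_t/G(S_{t-1})\ge0$, and abstaining is worth zero. So everyone contributes.

Conversely, suppose that a player optimally contributes after every successful history. She never contributes when she is sure of failure, so $G(S_t)>0$ for all $t$. Payoffs are bounded and discounted, so a policy that takes an optimal action at every history attains the optimal value. That value is nonnegative, which gives $W_t\ge0$. ∎

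**Proof of Proposition 3.** Put $g_j=G(b_j)$ and $\kappa_j=1+(\alpha-1)D_j$. Let $b_jw_j$ be the value of $W(B)$ in the first period at level $b_j$. With $w_{k+1}=0$,
$$w_j=\kappa_jg_j-g_{j-1}+\rho_jw_{j+1}. \tag{3}$$
The later periods at a level have nonnegative current terms. Hence all $W_s(B)\ge0$ if and only if all $w_j\ge0$. Likewise, $W_t(A)\ge0$ holds automatically after the first period at $\bar S$.

Fix $t$. By Lemma 2 it suffices to prove the following claim: $P_k\le f_t(\bar S)$ if and only if $W_t(A)\ge0$ for every prior with all $w_j\ge0$.

Define
$$F(y)=\sum_{j=1}^kz_j\big(\kappa_j\mathbf 1\{y\ge b_j\}-\mathbf 1\{y\ge b_{j-1}\}\big).$$
Then $F=P_{j-1}-z_j$ on $[b_{j-1},b_j)$, and $F=P_k$ on $[\bar S,\infty)$. By (3), $\mathbb EF(Y)=\sum_jz_j(w_j-\rho_jw_{j+1})$. Therefore
$$W_t(A)=\mathbb E\big[f_t(Y)-F(Y)\big]+\sum_{j=1}^k(z_j-\rho_{j-1}z_{j-1})\,w_j. \tag{4}$$
By (1), the coefficients in the sum are nonnegative, and $F\le f_t$ on $[0,\bar S)$. If $P_k\le f_t(\bar S)$, then $F\le f_t$ everywhere. So (4) is nonnegative whenever all $w_j\ge0$.

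Now suppose that $P_k>f_t(\bar S)$. Start from $g_k=1$ and define $g_{j-1}$ for $j=k,\dots,1$, with $w_j$ given by (3).

- If $z_j=\rho_{j-1}z_{j-1}$, put $g_{j-1}=g_j$. Then $w_j>0$.
- Otherwise $z_j=P_{j-1}-c_j$. Put $g_{j-1}=\kappa_jg_j+\rho_jw_{j+1}>g_j$, so that $w_j=0$. Place mass $g_{j-1}-g_j$ at a minimizer of $f_t$ on $[b_{j-1},b_j)$. At that point $f_t=F$.

Place mass $1$ at $\bar S$, and divide all masses by $g_0$. This gives a prior with all $w_j\ge0$. The sum in (4) vanishes, and $f_t=F$ at every atom below $\bar S$. Hence $W_t(A)=(f_t(\bar S)-P_k)/g_0<0$. If every player has this prior, B succeeds and A fails. ∎

The remaining proofs use two further facts. The first concerns two-point priors. Let $Y=\bar S$ with probability $p$ and $Y=y<\bar S$ otherwise. Let $t$ be the first period with $S_t>y$. Then
$$W_t=S_t\big[p(\alpha-1)M_t-(1-p)\big]. \tag{5}$$
Every other period has a nonnegative current term. So a group with this prior succeeds if and only if (5) is nonnegative.

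The second fact is a lemma about starting early.

**Lemma 3 (Starting Early).** Let $t\le T$, with $M_\tau\ge M_T$ for $t\le\tau\le T$. Consider a player who knows that $Y\ge S_{t-1}$ and evaluates plans against partners who always follow their thresholds. Suppose that a plan abstains in periods $t,\dots,T-1$, contributes in period $T$, and is worth $v\ge0$ in period-$T$ units. Then also contributing in periods $t,\dots,T-1$, and stopping after any loss, is worth at least $\delta^{T-t}v$. In particular,
$$W_T\ge S_T\big[G(S_{t-1})-G(S_{T-1})\big]\quad\Longrightarrow\quad W_t\ge0. \tag{6}$$

*Proof.* Let $p$ be her conditional probability that $Y\ge S_T$. Since $0\le v\le S_T[p(\alpha-1)M_T-(1-p)]$, we have $p(\alpha-1)\ge(1-p)/M_T$.

Put $a_s=\delta^{s-t}S_s$ and $R_s=\sum_{r\ge s}a_r=M_sa_s$. If $Y\ge S_T$, the modified plan gains an extra $(\alpha-1)(R_t-R_T)$. If $Y<S_T$, the original plan loses at least $a_T$, and the modified plan loses at most $a_\tau$ for some $\tau\in[t,T]$. Moreover,
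$$a_\tau-a_T=\frac{R_\tau}{M_\tau}-\frac{R_T}{M_T}\le\frac{R_t-R_T}{M_T}.$$
The expected improvement is at least $(R_t-R_T)[p(\alpha-1)-(1-p)/M_T]\ge0$.

For (6), take the plan that contributes from $T$ until the first loss. It satisfies $G(S_{t-1})v=W_T-S_T[G(S_{t-1})-G(S_{T-1})]$. The case $G(S_{t-1})=0$ is trivial. ∎

**Proof of Proposition 4.** *Sufficiency.* Suppose that B succeeds. For $t>m+1$, we have $W_t(A)=W_{t-m}(B)\ge0$. For $t\le m+1$,
$$W_{m+1}(A)=W_1(B)+B_1[1-G(A_m)]\ge B_1[G(A_{t-1})-G(A_m)].$$
Condition (b) and implication (6), with $T=m+1$, give $W_t(A)\ge0$.

*Necessity.* The case $\delta=0$ gives $L(B)\subseteq L(A)$. For a level $x$ of A, let $x^-$ be the preceding level of A, or $0$ if there is none. Apply (5) with $y=x^-$, choosing $p$ so that it vanishes for B. This yields, for every $\delta$:

(∗) The leverage of A in its first period at $x$ is at least the leverage of B in its first period with a stake of $x$ or more.

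Let $A^{(j)}$ and $B^{(j)}$ be the tails of the two paths from their first periods at $b_j$. They coincide for $j=k$. Suppose that they coincide for $j+1$ but not for $j$. By (∗), $A^{(j)}$ has at least the present value of $B^{(j)}$ at every $\delta$. Letting $\delta\to0$ shows that $A^{(j)}$ is the larger at the first position where they differ.

Let A hold $b_j$ for $n'$ periods. If $n'>n_j$, then A is the smaller at the first difference. If $n'=n_j$, the next stake of A is at most $b_{j+1}$, so either A is again the smaller or the tails coincide. Hence $n'<n_j$.

Let $M$ be the leverage of B in its first period at $b_{j+1}$. Take the prior on $\{b_j^-,b_j,\bar S\}$ with
$$G(b_j)=g=\frac1{1+(\alpha-1)D_j},\qquad G(\bar S)=gq,\qquad q=\frac1{1+(\alpha-1)M}.$$
Then $w_j=w_{j+1}=0$ and the other $w_l$ are positive, so B succeeds.

Let $x$ be the level of A following $b_j$, and let $M'$ be the leverage of A in its first period at $x$. In the first period $t$ of A at $b_j$,
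$$W_t(A)=(\alpha-1)g\Big[-b_j\sum_{r=n'}^{n_j-1}\delta^r+\delta^{n'}xq(M'-M)\Big].$$
As $\delta\to0$, both $M$ and $M'$ tend to $1$. So $W_t(A)<0$ for small $\delta>0$, a contradiction. By induction $A^{(1)}=B^{(1)}$, which is (a).

Finally, (∗) gives (b) in the first period of each level below $B_1$. Within a level, leverage is nondecreasing in $t$, because the stake is fixed and the present value of the remaining stakes does not fall. This proves (b). ∎

## S2. Additional Results and Proofs

**Proof of Proposition 5.** (a) Let B be Semi-Gradualism and put $T=N_1+1$. For $\tau\le T$,
$$M_\tau(A)\ge\sum_{r=0}^{N-T}\delta^r=M_T(A).$$
Also $W_T(A)=W_T(B)+\bar S[G(\underline S)-G(A_{T-1})]$. If B succeeds, (6) therefore gives $W_t(A)\ge0$ for $2\le t\le T$. By the claim in the proof of Proposition 3, only the test at $t=1$ remains.

For $1\le\tau\le T$ and $y\in[A_{\tau-1},A_\tau)$,
$$f_1(y)=-\underline S-\sum_{s<\tau}\delta^{s-1}e_s .$$
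For $s\le N_1$, the sequence $e_s=\delta d-(\alpha-\delta)A_s$ is decreasing. Hence
$$c_1=-\underline S,\qquad c_2=-\underline S-e_1-\sum_{s=2}^{N_1}\delta^{s-1}e_s^+ .$$
Recursion (1) gives $z_1=\underline S$, $P_1=(\alpha-1)D_1\underline S$ and $z_2=\max\{\delta^{N_1}\bar S,\,P_1-c_2\}$.

Put $X=d\sum_{s=2}^{N_1}\delta^{s-1}(s-1)\ge0$. Then
$$f_1(\bar S)=(\alpha-1)\big(D_1\underline S+X+\delta^{N_1}D_2\bar S\big).$$
The test $P_2\le f_1(\bar S)$ is therefore equivalent to $P_1-c_2-\delta^{N_1}\bar S\le X/D_2$. Telescoping gives
$$\delta^{N_1}\bar S-\underline S-P_1=\sum_{s=1}^{N_1}\delta^{s-1}\big[\delta A_{s+1}-A_s-(\alpha-1)\underline S\big]=D_1e_1-(1-\delta)X .$$
So the test reads
$$\sum_{s=2}^{N_1}\delta^{s-1}(e_s^+-e_1)+(1-\delta)X\le X/D_2 .$$
Since $1/D_2-(1-\delta)=\eta$, this is (2).

When $\eta=0$, every bracket in (2) is nonnegative if $e_1\ge0$, and every bracket is negative if $e_1<0$. This gives the statement for $N=\infty$.

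(b) Proposition 1 covers $\delta=0$, and Proposition 4 covers $N=\infty$. Otherwise take $Y\in\{\underline S,\bar S\}$, with $p$ chosen so that $p(\alpha-1)\sum_{r=0}^{N-1}\delta^r=1-p$. By (5), Big-Bang succeeds. Semi-Gradualism fails because its leverage in period $T$ is strictly smaller than $\sum_{r=0}^{N-1}\delta^r$. ∎

**Proof of Proposition 6.** If the other strategic types always contribute, player $i$ faces the problem of Lemma 2 with prior $G^i$. The inequalities thus make always contributing an equilibrium.

Conversely, take an equilibrium as in the statement, and let $T$ be the first period at $\bar S$. Let $\sigma_{j,t}$ be the probability that the strategic type of $j$ contributes in all of periods $1,\dots,t$ if her partners do. Then $\sigma_{j,t}$ is nonincreasing in $t$, and $\sigma_{j,T}>0$. Given $t-1$ successes, with $t\le T$, player $j$ contributes with probability
$$\frac{H_j(S_t)-\pi_j(1-\sigma_{j,t})}{H_j(S_{t-1})-\pi_j(1-\sigma_{j,t-1})}\le\frac{H_j(S_t)}{H_j(S_{t-1})}.$$
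By independence, the probability $\tilde q_t$ that all partners of $i$ contribute is at most $q_t=G^i(S_t)/G^i(S_{t-1})$.

Contributing is a best response for $t\le T$, so her equilibrium values satisfy
$$0\le\tilde V_t=-S_t+\tilde q_t\big(\alpha S_t+\delta\tilde V_{t+1}\big).$$
The numbers $V_t=W_t/G^i(S_{t-1})$ satisfy the same recursion with $q_t$ in place of $\tilde q_t$. Also $0\le\tilde V_{T+1}\le V_{T+1}$, because $V_{T+1}$ is the value of sure success. Backward induction gives $V_t\ge\tilde V_t\ge0$ for $t\le T$, and the later inequalities are automatic.

Finally, each counterexample in Propositions 3–5 uses a single prior $G$ with $G(\bar S)>0$. It is generated on $[0,\bar S]$ by taking $H_j=G^{1/(I-1)}$ and $\pi_j=H_j(\bar S)$. ∎

**Proof of Proposition 7.** (a) Leverage is nonincreasing, so Lemma 3 applies to all $t\le T$. A plan is a set of periods in which to contribute until the first loss. Best plans exist by compactness.

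After $t-1$ successes, let $C_t$ be the best value of a plan that contributes now. By Lemma 3, if a plan starting at $T>t$ is worth $v\ge0$, then $C_t\ge\delta^{T-t}v\ge0$. So the player contributes if and only if $C_t\ge0$. If $C_t<0$, every plan that starts later has negative value, and she never returns. Success thus requires that nobody ever abstain, and the proof of Lemma 2 applies.

(b) The first claim follows from Lemma 1, and the case $\delta=0$ of the second from Proposition 1.

Let $\delta>0$, and put $M^*=1+\delta\bar S/((1-\delta)\underline S)$. For stakes in $[\underline S,\bar S]$ we have $M_t\le M^*$, with equality exactly when $S_t=\underline S$ and $S_{t+1}=\bar S$. Give all players the prior on $\{0,\bar S\}$ with $p(\alpha-1)M^*=1-p$.

A first contribution in period $t$ reveals $Y$ and is worth $S_t[p(\alpha-1)M_t-(1-p)]$ in period-$t$ units. Under Gradualism this is always negative, so nobody ever contributes. Under Semi-Gradualism it is zero at $t=N_1$ and negative otherwise. Everyone therefore starts in period $N_1$ and contributes from then on. ∎

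**Proof of Proposition 8.** *Upper bound.* We construct the stakes backwards. Put $x_r=\bar S$ for $r\le0$, and define
$$\Psi^i_r=(\alpha-\delta_i)\sum_{m\ge0}\delta_i^mG^i(x_{r-m}).$$
Then $\Psi^i_0=p_i/\theta_i\ge G^i(x_0)$, and $\Psi^i_{r+1}=\delta_i\Psi^i_r+(\alpha-\delta_i)G^i(x_{r+1})$.

While some $\Psi^i_r<1$, let $x_{r+1}$ be the least $x\in[0,x_r]$ with $G^i(x)\le\Psi^i_r$ for all $i$. As the $x_r$ are nonincreasing, each $\Psi^i_r$ is nondecreasing in $r$. Thus $G^i(x_{r+1})\le\Psi^i_{r+1}$, and the construction can continue. Also $x_{r+1}>0$, since $G^i(0)=1$.

By minimality and continuity, some player has $G^i(x_{r+1})=\Psi^i_r<1$. For her, $\Psi^i_{r+1}=\alpha\Psi^i_r$. This can happen to player $i$ at most $\nu_i$ times. So the construction stops at some $R\le\sum_i\nu_i$, with all $\Psi^i_R\ge1$.

Take $S=(x_R,\dots,x_1,\bar S,\bar S,\dots)$ and fix a player. For every $t$,
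$$Q_t:=\sum_{s\ge t}\delta^{s-t}\big[\alpha G(S_s)-G(S_{s-1})\big]=\Psi_{R+1-t}-G(S_{t-1})\ge0.$$
Summation by parts gives
$$W_t=S_tQ_t+\sum_{s>t}\delta^{s-t}(S_s-S_{s-1})Q_s\ge0 .$$
So $S$ succeeds.

*Lower bound.* Choose $\lambda\in(1/\alpha,1)$ such that $\alpha^{\nu_i-1}p_i<\lambda\theta_i$ whenever $\nu_i\ge1$. Choose disjoint open intervals $J_i\subset(\lambda\bar S,\bar S)$. On $[0,\bar S]$, let $G^i$ equal $1$ to the left of $J_i$, equal $p_i$ to its right, and be linear in between.

Take a successful mechanism, fix $i$, and put
$$\Phi_t=G^i(S_{t-1})+\frac{W_t}{S_t}=\alpha G^i(S_t)+\frac{\delta_iW_{t+1}}{S_t}.$$
We make three observations.

1. In the first period whose stake exceeds $\inf J_i$, we have $G^i(S_{t-1})=1$. Hence $\Phi_t\ge1$.
2. If $S_t\in J_i$, then $\delta_i/S_t\le\alpha/S_{t+1}$. Since $W_{t+1}\ge0$, it follows that $\Phi_t\le\alpha\Phi_{t+1}$.
3. In the first period whose stake is at least $\sup J_i$, we have $M_t\le1/(\lambda(1-\delta_i))$. Hence $\Phi_t=p_i[1+(\alpha-1)M_t]\le p_i/(\lambda\theta_i)$.

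If $m_i$ periods have stakes in $J_i$, these observations give $\alpha^{m_i}p_i\ge\lambda\theta_i$. Therefore $m_i\ge\nu_i$. The intervals are disjoint, so the mechanism spends at least $\sum_i\nu_i$ periods below $\bar S$. ∎
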